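\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dlog}{\operatorname{dlog}}

\begin{document}

\title[Ap\'ery constants of LG models]{On the Ap\'ery constants of Landau-Ginzburg models and the ring of periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

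\begin{abstract}
We determine the Ap\'ery constants of the Landau-Ginzburg models that have positive coefficients and a dominant conifold point: they are exactly the integrals over unit cubes of rational functions over $\Q$ with no pole on the cube. In particular they are all periods, and $\pi$ times any real period is the Ap\'ery constant of a pencil of Calabi-Yau hypersurfaces.
\end{abstract}

\maketitle

\section{Introduction}
Limits of quotients of solutions of a recurrence entered number theory with Ap\'ery's work on $\zeta(3)$. They have since appeared in the study of Calabi-Yau equations, quantum cohomology and Mahler measures \cite{ASZ},\cite{Gol},\cite{GGI},\cite{Zu}. In \cite{dS}, da Silva explained four of these limits, attached to Landau-Ginzburg models of Fano threefolds, as special values of higher normal functions. The goal of this paper is to find out which numbers are obtained from Landau-Ginzburg models of arbitrary dimension.

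Let $\TT=\mathbb{G}_m^n$ and $\Omega=\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}$. We call a Laurent polynomial $\phi$ on $\TT$ \emph{positive} if its coefficients are nonnegative integers and the origin is interior to its Newton polytope. Its Landau-Ginzburg (LG) model is the pencil $\{1-t\phi=0\}$, which compactifies to a pencil of Calabi-Yau hypersurfaces when the polytope is reflexive. The period of the model is
\begin{equation}
\Pi_\phi(t)=\frac{1}{(2\pi i)^n}\int_{|x_1|=\dots=|x_n|=1}\frac{\Omega}{1-t\phi}=\sum_{m\ge0}a_mt^m,
\end{equation}
with $a_m$ the constant term of $\phi^m$. By \emph{the recurrence of $\phi$} we mean the linear recurrence over $\Q(m)$ of least order satisfied by $a_m$ for large $m$. A \emph{rational solution} is a sequence of rational numbers satisfying it for large $m$.

\begin{example}
The model of the threefold $V_{12}$ gives Ap\'ery's recurrence
\begin{equation}
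(m+1)^3u_{m+1}-(2m+1)(17m^2+17m+5)u_m+m^3u_{m-1}=0 .
\end{equation}
The solution with $b_0=0$, $b_1=1$ satisfies $b_m/a_m\to\zeta(3)/6$.
\end{example}

A recurrence of higher order has no preferred second solution, so we use all of them.

\begin{definition}
An \emph{Ap\'ery constant} of $\phi$ is a finite limit $\lim b_m/a_m$, where $b_m$ is a rational solution of the recurrence of $\phi$.
\end{definition}

For such limits to exist, one singular fiber should dominate the others. A positive $\phi$ is proper and strictly log-convex on $\R_{>0}^n$ in logarithmic coordinates. It therefore has a unique critical point $x^\circ$ there, the \emph{conifold point}, where it takes its minimum $T$. Write $\TT_{<T}=\{x\in\TT(\CC):|\phi(x)|<T\}$. We say that $\phi$ has \emph{property $\cO$} if
\begin{equation}
\dim H_n(\TT,\TT_{<T};\Q)=1 ,
\end{equation}
that is, if this group is spanned by the thimble of the conifold point. This is a B-model counterpart of the property $\cO$ of Galkin, Golyshev and Iritani \cite{GGI}.

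The Ap\'ery constants found in \cite{Gol} and \cite{dS} are rational multiples of Dirichlet $L$-values. Golyshev, Kerr and Sasaki \cite{GKS} proposed to exhibit the Ap\'ery constants of Fano varieties in general as limits of higher normal functions, and so as periods, and they did this for the five Mukai threefolds. For Picard-Fuchs operators with a conifold point, related constants are studied as periods by Bloch and Vlasenko \cite{BV} and by Kerr \cite{Ke}. Much less is known about which numbers occur. Fischler and Rivoal \cite{FR} showed that the limits of quotients of coefficients of two $G$-functions are the quotients of $G$-values, but their sequences need not come from geometry. Zudilin \cite[\S5]{Zu} expects every value $L(\chi,k)$, with $\chi$ quadratic and $k\ge2$, to be an Ap\'ery limit of some irreducible recurrence. Koutschan and Zudilin \cite{KoZ} obtained certain quotients of elliptic $L$-values in this way.

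Let $\cP$ be the ring of real periods of Kontsevich and Zagier \cite{KZ}, without $\pi$ inverted. Let $\cR$ be the set of numbers
\begin{equation}
\int_{[0,1]^k}R(x)\,dx_1\cdots dx_k ,\qquad k\ge1,\quad R\in\Q(x_1,\dots,x_k),
\end{equation}
where the denominator of $R$ has no zero on the closed cube. It is a $\Q$-algebra. Our main theorem is:

\begin{theorem}\label{mainth}\leavevmode
\begin{enumerate}
\item[(a)] Let $\phi$ be positive with property $\cO$. For every rational solution $b_m$ of its recurrence, $b_m/a_m$ converges exponentially fast to an element of $\cR$.
\item[(b)] Conversely, any finitely many elements of $\cR$ are Ap\'ery constants of a single positive $\phi$ with property $\cO$. One can choose $\phi$ reflexive, with irreducible recurrence, and such that its LG model is a pencil of anticanonical hypersurfaces in a product of projective spaces.
\item[(c)] $\pi\cP\subset\cR\subset\cP$.
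\end{enumerate}
\end{theorem}

Part (a) needs no temperedness, no involution and no assumption on the singularities of the fiber $\{\phi=0\}$. The heart of the paper is part (b). It shows that the Ap\'ery constants of Calabi-Yau pencils generate the whole field of real periods, so that the Tate type of the examples above is a special feature of those examples. It also gives Zudilin's expectation, with recurrences of geometric origin (Corollary \ref{cor}).

\begin{remark}
De Rham cohomology is algebraic and taken over $\Q$. An \emph{snc divisor} is a divisor with simple normal crossings. For a space $W$ on which $\phi$ is regular, $W_{<T}$ denotes the open subset $|\phi|<T$.
\end{remark}

\section{Construction of the rational solutions}
Let $\phi$ be positive. Choose a smooth projective toric variety $P$ whose fan refines the normal fan of the Newton polytope. Put $\partial=P\setminus\TT$, let $Z\subset P$ be the closure of $\{\phi=0\}$, and let $P_+$ be the closure of $\R_{>0}^n$. The function $\phi$ has a pole along each component of $\partial$. In each standard affine chart, $Z$ is defined by a polynomial with nonnegative coefficients and positive constant term, so $Z\cap P_+=\emptyset$. The unit cubes of the charts have disjoint interiors and cover $P_+$.

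Choose a projective birational morphism $q:X\to P$ over $\Q$, an isomorphism over $P\setminus Z$, such that $X$ is smooth and $E=q^{-1}(Z\cup\partial)$ is an snc divisor. Put $U=X\setminus E=\TT\setminus Z$. Write $E=A+B$, where $A$ is the sum of the components along which $\phi$ vanishes. Then $A\subset q^{-1}(Z)$, and $\phi$ is regular on $Y=X\setminus B$, with zero set $A\cap Y$. Set
\begin{equation}
H^-=H^n(Y,A\cap Y),\qquad H^+=H^n(X\setminus A,B\setminus A).
\end{equation}
The first group is a version of the Ap\'ery motive of \cite{GKS}. The form $\Omega$ has logarithmic poles along $E$. Hence for $m\ge1$ the top-degree form $\phi^m\Omega$ is regular on $Y$ and defines a class $\omega_m\in H^-_{dR}$.

There are two distinguished cycles. One is $P_+$, a relative cycle of $(X\setminus A,B\setminus A)$. The other is the compact torus $\Gamma\subset\TT$ through $x^\circ$. Since $q^{-1}(\TT)\subset Y$, it gives a class through
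\[
H_n(\TT,Z\cap\TT)\cong H_n\big(q^{-1}(\TT),q^{-1}(Z\cap\TT)\big)\longrightarrow H_n(Y,A\cap Y).
\]
We have $(2\pi i)^na_m=\int_\Gamma\omega_m$, and we orient $P_+$ so that $\Gamma\cdot P_+=1$.

Poincar\'e duality for the pair of divisors $A,B$ \cite[\S2.4]{HM} is an isomorphism $\eta\mapsto\gamma_\eta$ from $H^+_\CC$ to $H_n(Y,A\cap Y;\CC)$. Its de Rham form, which is Serre duality between $\Omega^p_X(\log E)(-B)$ and $\Omega^{n-p}_X(\log E)(-A)$, is a perfect pairing $H^+_{dR}\times H^-_{dR}\to\Q$. We normalize signs so that
\begin{equation}\label{dual}
\langle\eta,\omega\rangle=\frac1{(2\pi i)^n}\int_{\gamma_\eta}\omega,\qquad \gamma_\eta\cdot P_+=\int_{P_+}\eta .
\end{equation}

We obtain recurrences from twisted de Rham cohomology, a method that goes back to Aomoto \cite{Ao}.

\begin{proposition}\label{solutions}
Every rational solution of the recurrence of $\phi$ is equal, for large $m$, to $\langle\eta,\omega_m\rangle$ for some $\eta\in H^+_{dR}$.
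\end{proposition}
\begin{proof}
Let $D$ be the polar divisor of $\phi$ on $X$, and let $\kappa=\dim H^-$. Consider the complex
\begin{equation}
K=\Big(\Omega_X^\bullet(\log E)(\kappa D)\otimes_\Q\Q[h],\ \ h\,d+\dlog\phi\wedge\Big).
\end{equation}
Then $R\Gamma(X,K)$ is a perfect complex of $\Q[h]$-modules. After inverting a nonzero polynomial in $h$, its cohomology is free and commutes with specialization of $h$.

Let $m\geq1$. Multiplication by $\phi^m$ identifies the specialization of $K$ at $h=1/m$ with $\big(\Omega_X^\bullet(\log E)(G),\frac1m d\big)$, where $G=\kappa D-m\operatorname{div}\phi$. The coefficients of $G$ are negative along $A$ and nonnegative along $B$. Now if $G'$ is supported on $E$ and has nonzero coefficient along a component $E_i$, the inclusion
\[
\Omega^\bullet_X(\log E)(G'-E_i)\subset\Omega^\bullet_X(\log E)(G')
\]
is a quasi-isomorphism \cite[\S2]{EV}. So our complex is quasi-isomorphic to $\Omega^\bullet_X(\log E)(-A)$, whose $n$-th hypercohomology is $H^-_{dR}$. The classes $e_j\in\mathbb{H}^n(X,K)$ of the forms $\phi^j\Omega$, $0\le j\le\kappa$, specialize to $\omega_{m+j}$.

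It follows that $\mathbb{H}^n(X,K)\otimes\Q(h)$ has dimension $\kappa$. Let $r\le\kappa$ be the least integer for which $e_0,\dots,e_r$ are dependent over $\Q(h)$, say $\sum_{j\le r}c_j(h)e_j=0$ with $c_r=1$. For all large $m$ the classes $\omega_m,\dots,\omega_{m+r-1}$ are independent, and the $\omega_m$ satisfy
\begin{equation}\label{rec}
\sum_{j=0}^rc_j(1/m)\,u_{m+j}=0 .
\end{equation}
Thus the sequences $\langle\eta,\omega_m\rangle$ satisfy \eqref{rec}, and their values at $r$ consecutive large integers can be prescribed in $\Q$. They are therefore all the rational solutions of \eqref{rec}. Integrating over $\Gamma$ shows that $a_m$ satisfies \eqref{rec}. So the recurrence of $\phi$ is a right factor of \eqref{rec}, and its solutions are solutions of \eqref{rec}.
\end{proof}

\begin{proposition}\label{limit}
Suppose $\phi$ has property $\cO$, and let $\eta\in H^+_{dR}$. Then $\langle\eta,\omega_m\rangle/a_m$ converges exponentially fast to $\int_{P_+}\eta$. This number lies in $\cR$.
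\end{proposition}
\begin{proof}
On $\Gamma$ we have $|\phi|\le T$, with equality only where all monomials of $\phi$ have the same argument. This happens at finitely many points $\zeta x^\circ$, and $|\phi(\zeta x)|=|\phi(x)|$ identically for each such $\zeta$. Each $\zeta\R^n_{>0}$ is a closed submanifold of $\TT$ missing $\TT_{<T}$, so intersection with it is a linear form on $H_n(\TT,\TT_{<T})$. These forms are independent, as one sees by evaluating them on small discs in $\Gamma$ around the points $\zeta x^\circ$. By property $\cO$, the only such point is $x^\circ$, and intersection with $\R^n_{>0}$ is an isomorphism $H_n(\TT,\TT_{<T};\CC)\to\CC$. The first fact and Laplace's method give
\begin{equation}\label{laplace}
a_m\sim c\,T^mm^{-n/2},\qquad c>0 .
\end{equation}

Put $\alpha=\int_{P_+}\eta$. By \eqref{dual}, the class $\gamma_\eta-\alpha\Gamma\in H_n(Y,A\cap Y;\CC)$ has intersection number zero with $\R^n_{>0}$. Excision of the zero set of $\phi$ gives
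\begin{equation}\label{exc}
H_n(Y,Y_{<T})\cong H_n(U,U_{<T})\cong H_n(\TT,\TT_{<T}),
\end{equation}
so the image of this class in $H_n(Y,Y_{<T};\CC)$ is zero. By the exact sequence of the triple, it is represented by a chain $\delta$ in $Y_{<T}$ with boundary in $A$. The support of $\delta$ is compact, so $|\phi|\le\rho$ on it for some $\rho<T$. Since $\phi\Omega$ is regular on $Y$,
\begin{equation}\label{linform}
\langle\eta,\omega_m\rangle-\alpha a_m=\frac1{(2\pi i)^n}\int_\delta\phi^m\Omega=O(\rho^m).
\end{equation}
With \eqref{laplace}, this proves the convergence.

Remove from $P\setminus Z$ an ample divisor defined by a section with all coefficients positive. We get an affine open set $W\subset X\setminus A$ containing $P_+$. The restriction of $\eta$ to $(W,\partial\cap W)$ is represented by a collection of regular forms on the closed toric strata of $W$. Then $\alpha$ is a signed sum of integrals of these forms over the faces of $P_+$. Each face is a union of unit cubes in toric charts, on which the denominators do not vanish. Hence $\alpha\in\cR$.
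\end{proof}

In general \eqref{rec} may be larger than the recurrence of $\phi$. The next criterion ensures that the two agree. The degeneration at $h=0$ used in its proof is also the theme of \cite{MT}.

\begin{proposition}\label{criterion}
Suppose that
\begin{enumerate}
\item[(i)] $\phi$ has a zero or a pole along every component of $E$;
\item[(ii)] $|\phi|<T$ at every critical point of $\phi$ in $U$ other than $x^\circ$;
\item[(iii)] the critical scheme $C$ of $\phi$ in $U$ is the spectrum of a number field.
\end{enumerate}
Then $\phi$ has property $\cO$, its recurrence is irreducible over $\Q(m)$, and $\int_{P_+}\eta$ is an Ap\'ery constant of $\phi$ for every $\eta\in H^+_{dR}$.
\end{proposition}
\begin{proof}
By (i), the section $\dlog\phi$ of $\Omega^1_X(\log E)$ has nonzero residues, so it has no zero on $E$. A Hermitian metric on this bundle gives a complete metric on $U$, for which the gradient of $\log|\phi|$ is bounded, and is bounded away from zero outside a compact set. Morse theory therefore applies to $\log|\phi|$ on $U$. By (ii), the only critical point outside $U_{<T}$ is $x^\circ$, which is nondegenerate of index $n$. So, up to homotopy, $U$ is obtained from $U_{<T}$ by attaching one $n$-cell. By \eqref{exc}, $\phi$ has property $\cO$.

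At $h=0$, the complex $K$ is the Koszul complex of $\dlog\phi$, twisted by a line bundle. As $C$ is finite, its hypercohomology is $H^0(C,\cO_C)\cdot\Omega$, concentrated in degree $n$. Hence over the local ring of $\Q[h]$ at $0$, the module $\mathbb{H}^n(X,K)$ is free with this fiber, and $\kappa=\deg C$. By (ii), $\phi$ takes the value $T$ at only one complex point of $C$. So $\phi$ generates the field $H^0(C,\cO_C)$, and $e_0,\dots,e_{\kappa-1}$ is a basis near $h=0$. It follows that $r=\kappa$, that the $c_j$ are regular at $0$, and that $\sum c_j(0)z^j$ is the minimal polynomial of $T$.

To a nonzero operator $\sum p_j(m)S^j$, where $S$ is the shift, attach the polynomial in $z$ obtained from $\sum p_j(m)z^j$ by keeping the coefficient of the highest power of $m$ at $m=\infty$. This assignment is multiplicative, and the degree of the polynomial is at most the order of the operator. A factorization of \eqref{rec} into operators of positive order would thus factor the minimal polynomial of $T$. So \eqref{rec} is irreducible, and it is the recurrence of $\phi$. Every sequence $\langle\eta,\omega_m\rangle$ is a rational solution, and Proposition \ref{limit} gives its limit.
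\end{proof}

\begin{example}
For $\phi=(1+x)(2+x)/x$ the critical points are $\pm\sqrt2$, with values $3\pm2\sqrt2$, so the proposition applies. The group $H^+_{dR}$ is spanned by $dx/(1+x)^2$ and $dx/\big((1+x)(2+x)\big)$. The Ap\'ery constants form the space $\Q+\Q\log2$, as is classically known for the central Delannoy numbers $a_m=1,3,13,63,\dots$
\end{example}

\section{The ring of Ap\'ery constants}
We want to realize a given integral by a model satisfying Proposition \ref{criterion}. The difficult condition is (ii), because the poles of the integrand create critical points over which we have little control. We get around this by cutting the cube into simplices so small that the critical point inside each one dominates all the others.

Let $\alpha=\int_{[0,1]^k}\omega\in\cR$, with $\omega=R\,dx_1\wedge\dots\wedge dx_k$. Choose a homogeneous polynomial $F$ over $\Q$, of degree $d$, such that $F(1,x)>0$ on the cube and $Z=\{F=0\}\subset\PP^k$ contains the poles of $\omega$ and the hyperplane at infinity. For instance, take the square of the product of their equations. We call the $2k$ hyperplanes $x_i=0$, $x_i=1$ the \emph{walls}. For every set $J$ of walls, fix a log resolution $q_J:X_J\to\PP^k$ of $Z\cup\bigcup_{H\in J}H$, defined over $\Q$, which is an isomorphism outside $Z$.

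Let $\sigma\subset\R^k$ be a $k$-simplex. Its barycentric coordinates $\ell_0,\dots,\ell_k$ are homogeneous coordinates on $\PP^k$. For weights $w\in\R_{>0}^{k+1}$ put
\begin{equation}
\phi_{\sigma,w}=\frac{F^\beta}{\ell_0^{w_0}\cdots\ell_k^{w_k}},\qquad \beta=\frac{w_0+\dots+w_k}{d}.
\end{equation}
Both $|\phi_{\sigma,w}|$ and $\dlog\phi_{\sigma,w}$ are well defined on $U_\sigma=\{F\ell_0\cdots\ell_k\ne0\}$.

\begin{definition}
Let $J$ be the set of walls that are facet hyperplanes of $\sigma$. We say that $\sigma$ is \emph{good} if the following hold for some $w$.
\begin{enumerate}
\item[(G1)] All coefficients of $F$, as a form of degree $d$ in $\ell_0,\dots,\ell_k$, are positive.
\item[(G2)] The pullbacks to $X_J$ of the facet hyperplanes not in $J$, added to the reduced preimage of $Z\cup\bigcup_{H\in J}H$, form an snc divisor. The residue of $\dlog\phi_{\sigma,w}$ along every component of $q_J^{-1}(Z)$ is positive.
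\item[(G3)] At every zero of $\dlog\phi_{\sigma,w}$ in $U_\sigma\setminus\sigma$, the value of $|\phi_{\sigma,w}|$ is smaller than its minimum on $\sigma$.
\end{enumerate}
\end{definition}

By (G1), $\omega$ is regular on $\sigma$, and $\dlog\phi_{\sigma,w}$ has exactly one zero in $\sigma$, which is nondegenerate. By (G2), it has no zero on the boundary of $U_\sigma$ in $X_J$. Its zero set is therefore compact, hence finite, and no zero can come in from the boundary under a small deformation. So the three conditions together are open in $w$ and in the facet hyperplanes not in $J$.

\begin{lemma}\label{small}
Let $p\in[0,1]^k$, and let $J$ be a set of $s\le k$ walls through $p$. There is a dense Zariski open set of $(k+1-s)$-tuples of hyperplanes through $p$ with the following property. If a real tuple lies in this set, then every simplex bounded by the walls in $J$ and by a sufficiently close tuple of hyperplanes is good.
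\end{lemma}
\begin{proof}
Write $H_0,\dots,H_k$ for the walls in $J$ together with the hyperplanes of the tuple. The hyperplanes through $p$ have no base point other than $p$, and $p\notin Z$. By Bertini's theorem, for a general tuple any $k$ of the $H_i$ meet only at $p$, and the divisor described in (G2) is snc away from $p$.

Give weight $1$ to the hyperplanes not in $J$. There is at least one of these, so $\beta\ge1/d$. Give the walls in $J$ weights so small that the residues along the components of $q_J^{-1}(Z)$ are positive. This is possible because $F$ vanishes along each of these components, while the equations of the general hyperplanes do not.

Let $H_i'$ be close to $H_i$, with $H_i'=H_i$ for the walls, and suppose they bound a simplex $\sigma$. Then $\sigma$ lies close to $p$, and (G2) holds. The coefficients of $F$ in barycentric coordinates are multinomial coefficients times values of its polar form at vertices of $\sigma$. These values are close to $F(1,p)>0$, which gives (G1).

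For (G3), choose equations $\lambda_i$ of $H_i$ and nearby equations $\lambda_i'$ of $H_i'$. Put
\[
\psi=F^\beta\big/\textstyle\prod\lambda_i^{w_i},\qquad \psi'=F^\beta\big/\prod(\lambda_i')^{w_i},\qquad U_0=\PP^k\setminus\big(Z\cup\bigcup H_i\big).
\]
Then $|\psi'|$ is a constant multiple of $|\phi_{\sigma,w}|$. The blowup of $X_J$ at $p$ is an snc compactification of $U_0$, on which all residues of $\dlog\psi$ are nonzero. For an snc compactification of a $k$-fold $V$, the top Chern class of the logarithmic cotangent bundle has degree $(-1)^k\chi(V)$. So, counted with multiplicity, $\dlog\psi$ has $N_0=(-1)^k\chi(U_0)$ zeros in $U_0$, and $\dlog\psi'$ has $(-1)^k\chi(U_\sigma)$ zeros in $U_\sigma$.

We compare the two Euler characteristics using
\[
\chi(U_0)=\sum_{I\subset\{0,\dots,k\}}(-1)^{|I|}\chi(H_I\setminus Z),\qquad H_I=\bigcap_{i\in I}H_i ,
\]
and the same formula for the $H_i'$. If $|I|\le k$, then $H_I\setminus Z$ is the complement of an snc divisor in a smooth closed subvariety of $X_J$, and its topology does not change under a small deformation. If $|I|=k+1$, then $H_I$ is a point and $H_I'$ is empty. Hence $\dlog\psi'$ has exactly $N_0+1$ zeros.

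Of these, $N_0$ stay close to the zeros of $\dlog\psi$ in $U_0$, and $|\psi'|$ is bounded there. The remaining one is the minimum point in $\sigma$. As the $H_i'$ tend to the $H_i$, all the $\lambda_i'$ tend to zero uniformly on $\sigma$, so this minimum tends to infinity. This proves (G3).
\end{proof}

How small a simplex must be depends on the directions of its facets, and the bad directions change with $p$. A regular subdivision is therefore not enough. We perturb it, in the manner of Thurston's jiggling \cite{Th}, using the Lov\'asz local lemma \cite[Ch.~5]{AS}. The lemma concerns finitely many events, each of probability at most $\epsilon$ and each mutually independent of all but at most $M$ of the others. It says that if $e\,\epsilon(M+1)\le1$, then with positive probability none of them occurs.

\begin{proposition}\label{cut}
Outside a set of measure zero, the characteristic function of $[0,1]^k$ is a $\Z$-linear combination of characteristic functions of good simplices with rational vertices.
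\end{proposition}
\begin{proof}
Take a $\Z^k$-periodic triangulation of $\R^k$ with vertex set $\Z^k$. Fix $0<\delta<1$ such that it remains a triangulation when each vertex is moved by less than $\delta$. Move the vertices independently and uniformly at random within this distance, and scale everything by $1/N$. For a simplex $\tau$ of the scaled unperturbed triangulation, write $\tau'$ for its perturbation.

Only the finitely many $\tau$ within distance $1/N$ of the cube matter. For such a $\tau$, let $J(\tau)$ be the set of walls within distance $1/N$ of it. For large $N$ no two of these are parallel, so there are at most $k$. Let $\mathcal{H}(\tau)$ be the arrangement formed by $J(\tau)$ and the facet hyperplanes of $\tau'$. If $\tau'\cap[0,1]^k$ has interior points, it is a bounded chamber of $\mathcal{H}(\tau)$. Say that $\tau$ \emph{succeeds} if any $k+1$ members of $\mathcal{H}(\tau)$ bound a simplex, and all these simplices are good.

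We claim that the probability of failure tends to $0$ as $N\to\infty$, uniformly in $\tau$. If not, there is a sequence $\tau_N$ whose probability of failure is bounded below. After passing to a subsequence, we may assume that $\tau_N$ shrinks to a point $p$ of the cube, that the simplices $N\tau_N$ are translates of one another, and that $J(\tau_N)=J$ is constant. The walls in $J$ then pass through $p$. Let $v$ be the vector of displacements of the $k+1$ vertices, before scaling. For fixed $v$, the directions of the facets of $\tau_N'$ do not depend on $N$, and the facet hyperplanes converge to the hyperplanes through $p$ with these directions. The map from $v$ to the $k+1$ directions is rational and dominant. So for almost every $v$, the limit of each $(k+1)$-element subset of $\mathcal{H}(\tau_N)$ is general in the sense of Lemma \ref{small}. For almost every $v$ it is also true that no $k+1$ members of any $\mathcal{H}(\tau_N)$ have a common point. For such $v$, Lemma \ref{small} shows that $\tau_N$ succeeds for all large $N$. Dominated convergence gives a contradiction, and proves the claim.

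The failure of $\tau$ depends only on the displacements of its own vertices, and the number of simplices sharing a vertex with $\tau$ is bounded independently of $N$. By the local lemma, for large $N$ there are displacements for which every $\tau$ succeeds. Success is an open condition, so we may take them rational.

It remains to treat one arrangement $\mathcal{H}=\mathcal{H}(\tau)$. Any $k$ of its members meet, and no $k+1$ do. So their union $|\mathcal{H}|$ has the homotopy type of its nerve, the $(k-1)$-skeleton of a simplex. Hence $H_k(\R^k,|\mathcal{H}|)\cong\tilde H_{k-1}(|\mathcal{H}|)$ is generated by the simplices bounded by $k+1$ members of $\mathcal{H}$. The chamber $\tau'\cap[0,1]^k$ has a class in this group, and taking local degrees expresses its characteristic function through those of these good simplices. Now sum over $\tau$.
\end{proof}

\subsection*{Proof of Theorem \ref{mainth}}
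Part (a) follows from Propositions \ref{solutions} and \ref{limit}.

\smallskip
\emph{Part (b): a model with the given constants.}
Apply Proposition \ref{cut} to each of the given elements of $\cR$. We get good rational simplices $\sigma_\nu\subset\R^{k_\nu}$, $1\le\nu\le g$, each with its own form $\omega_\nu$, polynomial $F_\nu$ and resolution $X_\nu$. The given numbers are $\Z$-linear combinations of the $\int_{\sigma_\nu}\omega_\nu$. The Ap\'ery constants of a model form a $\Q$-vector space, so it is enough to realize these integrals.

Rescale $F_\nu$ to have integer coefficients in the barycentric coordinates of $\sigma_\nu$. Use these coordinates to make $\PP^{k_\nu}$ a toric variety, and put
\[
P=\prod\PP^{k_\nu},\qquad X=\prod X_\nu,\qquad U=\prod U_{\sigma_\nu},\qquad \phi_w=\prod\phi_{\sigma_\nu,w_\nu}.
\]
Then $P_+=\prod\sigma_\nu$. The weights $w=(w_\nu)$ for which (G2) and (G3) hold in every factor form a nonempty open cone $\mathcal{C}\subset\R^M$, where $M=\sum(k_\nu+1)$.

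The form $\dlog\phi_w$ is linear in $w$. Consider the variety
\[
\mathfrak{X}=\{(x,w)\in U\times\mathbb{A}^M:\dlog\phi_w(x)=0\},
\]
known as the likelihood correspondence \cite{HS}. As $w$ varies, the forms $\dlog\phi_w$ include the forms $\dlog(\ell_i/\ell_j)$ of each factor, so they span every cotangent space of $U$. Hence $\mathfrak{X}$ is a vector bundle over $U$, and it is an integral $\Q$-variety of dimension $M$. Its projection to $\mathbb{A}^M$ has nonempty fibers over $\mathcal{C}$, so it is dominant and generically finite. By Hilbert's irreducibility theorem, the fiber over $w\in\Z^M$ is the spectrum of a field for all $w$ outside a set of density zero \cite[\S\S3.3--3.4]{Se}. Choose such a $w$ in $\mathcal{C}$. Replacing it by a multiple, which does not change the fiber, we may assume that all $\beta_\nu$ are integers.

By (G1), $\phi=\phi_w$ is a positive Laurent polynomial with toric variety $P$. Condition (i) of Proposition \ref{criterion} follows from (G2). Condition (ii) follows from (G3), because a critical point of $\phi$ is a tuple of critical points of the factors. Condition (iii) holds by the choice of $w$. So $\phi$ has property $\cO$ and an irreducible recurrence.

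By (G2), $X\setminus A=P\setminus Z$, where now $Z=\{\prod F_\nu=0\}$. Let $\eta$ be the product of $\omega_\nu$ with the Euclidean volume forms of the other factors. It is a regular form of top degree on $P\setminus Z$, so it defines a class in $H^+_{dR}$. By Proposition \ref{criterion},
\begin{equation}
\int_{P_+}\eta=\pm\prod_{\mu\ne\nu}\operatorname{vol}(\sigma_\mu)\int_{\sigma_\nu}\omega_\nu
\end{equation}
is an Ap\'ery constant of $\phi$. The volumes are nonzero rational numbers, so $\int_{\sigma_\nu}\omega_\nu$ is one too.

\smallskip
\emph{Part (b): making the model reflexive.}
Let $\ell_j$ run through the homogeneous coordinates of all the factors, with weights $w_j$. Introduce new variables $y_{j,1},\dots,y_{j,w_j}$, substitute $\ell_j=\sum_iy_{j,i}$, and put
\begin{equation}
\Phi=\frac{\prod_\nu F_\nu^{\beta_\nu}}{\prod_{j,i}y_{j,i}} .
\end{equation}
The $\nu$-th factor now has $\deg F_\nu^{\beta_\nu}$ variables, and every monomial of this degree occurs in its numerator. So $\Phi$ is a positive Laurent polynomial on the torus $\TT'$ of a product of projective spaces. Its Newton polytope is the anticanonical polytope of this product, which is reflexive.

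By the multinomial theorem, the constant term of $\Phi^m$ is $g_ma_m$, where
\[
g_m=\prod_j\frac{(w_jm)!}{(m!)^{w_j}} .
\]
Since $g_{m+1}/g_m\in\Q(m)$, the recurrence of $\Phi$ is irreducible, and its solutions are those of the recurrence of $\phi$ multiplied by $g_m$. Hence $\Phi$ and $\phi$ have the same Ap\'ery constants.

We check property $\cO$ for $\Phi$. Let $T'$ be its minimum on the positive orthant. The hypersurfaces $\ell_j=0$ are smooth and transverse in $\TT'$, so they define a stratification by submanifolds. Let $\Sigma$ be a stratum on which some $\ell_j$ vanishes. Multiplying $y_{j,1},\dots,y_{j,w_j}$ by $t\geq1$ preserves $\Sigma$ and multiplies $\Phi$ by $t^{-w_j}$. Letting $t$ grow, we see that the homology of $\Sigma$ relative to $\{|\Phi|<T'\}$ vanishes. By the Gysin sequences we may thus replace $\TT'$ by the open stratum, and by excision we may remove $\{\Phi=0\}$. What remains is $U\times\prod_jU_j$, where
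\[
U_j=\Big\{y\in\PP^{w_j-1}:\prod_iy_i\cdot\sum_iy_i\ne0\Big\},\qquad \Phi=\phi\cdot\prod_j\frac{(\sum_iy_{j,i})^{w_j}}{\prod_iy_{j,i}} .
\]
Each new factor has a zero or a pole along every component of the snc boundary of $U_j$, and its only critical point is the positive one. So the Morse-theoretic argument of Proposition \ref{criterion} applies, and $\Phi$ has property $\cO$.

\smallskip
\emph{Part (c).}
Clearly $\cR\subset\cP$. Let $\alpha\in\cP$. We first write $\alpha$ as the integral of an algebraic function over a cube. Such presentations are due to Ayoub \cite{Ay}; we include the argument for the form that we need. Call a map \emph{Nash} if it is real analytic and its coordinates are algebraic over $\Q(x)$. On a closed set, this means that it is so in a neighborhood.

By \cite[Theorem 12.2.1]{HM}, $\alpha$ is a sum of integrals $\int_\gamma\xi$. Here $V$ is a smooth quasi-projective variety over $\Q$, $\xi$ is a regular form of top degree, and $\gamma$ is a rational relative cycle of $(V,D)$ for an snc divisor $D$. Embed $V(\CC)$ in a Euclidean space as a Nash submanifold. Choose $\gamma$ so that each simplex of its boundary lies in a single component of $D$.

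We replace the simplices of $\gamma$, and all their faces, by nearby Nash simplices, by induction on dimension. Each one is kept inside the smallest intersection $S$ of components of $D$ that contains it, with $S=V$ allowed. The Nash maps already chosen on its facets extend to a Nash map into the Euclidean space. Indeed, one extends from one facet at a time by an affine projection, after dividing the remaining error by the equations of the earlier facets. By the Weierstrass approximation theorem, adding a rational polynomial map that vanishes on the boundary brings this extension close to the original simplex. Finally, compose with the nearest point retraction onto $S(\CC)$, which is Nash. If the approximations are close enough, the new cycle is homologous to $\gamma$. Parametrizing simplices by cubes and taking real parts, we get
\[
\alpha=\int_{[0,1]^k}f(x)\,dx
\]
with $f$ a real Nash function on the cube.

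We now use the Artin--Mazur description of Nash functions \cite[\S8.4]{BCR}. Let $W$ be the normalization of $\mathbb{A}^k_\Q$ in the field $\Q(x,f)$. The function $f$ determines an analytic section $s$ of $W\to\mathbb{A}^k$ near the cube, real at real points. Since $W$ is normal, it is locally irreducible, so $W\to\mathbb{A}^k$ is a local isomorphism along $s$. Fix $p$ in the cube. Choose $u\in\Q[W]$ separating the complex points over $p$, and let $Q(x,y)\in\Q[x,y]$ be its characteristic polynomial. Then $y_0=u(s(p))$ is a simple real root of $Q(p,y)$. So $W$ maps isomorphically onto the hypersurface $Q=0$ over a Zariski neighborhood of $(p,y_0)$. Hence $f=G_1(x,u)/G_2(x,u)$ with $G_1,G_2\in\Q[x,y]$ and $G_2(p,y_0)\ne0$.

Take a small circle $|y-c|=\varrho$ around $y_0$, with $c,\varrho\in\Q$. For $x$ near $p$, the residue theorem gives
\[
f(x)=\frac1{2\pi i}\oint G(x,y)\,dy,\qquad G=\frac{G_1\,\partial_yQ}{G_2\,Q}.
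\]
Parametrize the two halves of the circle by $y_\pm=c\pm\varrho\,\frac{1+iv}{1-iv}$, $-1\le v\le1$. Then
\begin{equation}
\pi f(x)=\sum_\pm\int_{-1}^1\operatorname{Re}\big((y_\pm-c)\,G(x,y_\pm)\big)\frac{dv}{1+v^2}.
\end{equation}
The integrand lies in $\Q(x,v)$, and its denominator does not vanish for $x$ near $p$ and $|v|\le1$. Cut the cube into finitely many rational boxes, on each of which such a formula holds. Integrating over them shows that $\pi\alpha\in\cR$.
\hfill$\square$

\begin{corollary}\label{cor}\leavevmode
\begin{enumerate}
\item Let $\alpha$ be a multiple zeta value, or a value $L(\chi,k)$ with $k\ge1$ and $\chi$ a real nonprincipal Dirichlet character. Then $\alpha$ is an Ap\'ery constant of a reflexive positive Laurent polynomial with irreducible recurrence.
\item A real number is a quotient of two real periods if and only if it equals $\lim b_m/b_m'$, where $b_m,b_m'$ are rational solutions of the recurrence of a positive $\phi$ with property $\cO$, and $\lim b'_m/a_m\neq0$. The recurrence can be taken irreducible.
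\end{enumerate}
\end{corollary}
\begin{proof}
(1) It is enough to show that $\alpha\in\cR$. If $\chi$ has modulus $N$, then
\[
L(\chi,k)=\int_{[0,1]^k}R(x_1\cdots x_k)\,dx,\qquad R(u)=\frac{\sum_{a=1}^N\chi(a)u^{a-1}}{1-u^N},
\]
and $R$ has no pole on $[0,1]$ because $\sum\chi(a)=0$.

For a multiple zeta value of weight $k$, write its iterated integral in the barycentric coordinates $u_0,\dots,u_k$ of the simplex. It becomes $\int_{\R^k_{>0}}\Omega/\phi$, where $u_0\cdots u_k\,\phi$ is a product of $k+1$ sums of coordinates. Convergence forces the origin to be interior to the Newton polytope, so $\phi$ is positive and $\Omega/\phi$ is regular on $P\setminus Z$. Cutting $P_+$ into cubes shows that the integral lies in $\cR$.

(2) By Theorem \ref{mainth}(a) and (b), these limits are the quotients of elements of $\cR$. By (c), the rings $\cR$ and $\cP$ have the same field of fractions.
\end{proof}

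\begin{remark}
If $\mathcal{E}$ is an elliptic curve over $\Q$ and $k\ge2$, then $L(\mathcal{E},k)\in\cP[1/\pi]$ by the theorems of Beilinson and Deninger--Scholl \cite[\S3.4]{KZ}. So each of these values is the limit of a quotient of two rational solutions of the irreducible recurrence of an LG model; compare \cite{KoZ}.
\end{remark}

The models in the proof are large, but Proposition \ref{criterion} also gives small examples whose constants come from motives that are not of Tate type.

\begin{example}
Let $\phi=1+x+y+2/(xy)$. Its critical scheme is $\{x=y,\ x^3=2\}$, and its critical values are $1+3\sqrt[3]{2}\,\zeta$ with $\zeta^3=1$. The real one has the largest modulus. None of them is zero, and the edge polynomials have simple roots. So $Z$ is a smooth curve of genus one meeting $\partial$ transversally, and Proposition \ref{criterion} applies with $X=P$. The recurrence of $\phi$ is irreducible of order $3$. Its Ap\'ery constants are the periods over $P_+$ of $H^2(P\setminus Z,\partial\setminus Z)$, a group that has $H^1(Z)(-1)$ as a quotient. One of them is
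\begin{equation}
\int_0^\infty\!\!\int_0^\infty\frac{dx\,dy}{2+xy(1+x+y)} .
\end{equation}
\end{example}

\section{Concluding Remarks}
Formula \eqref{linform} contains the function that takes the place of the higher normal function of \cite{dS}. If $b_m=\langle\eta,\omega_m\rangle$ is a rational solution with Ap\'ery constant $\alpha$, then
\[
\mathcal{N}(t)=\alpha\,\Pi_\phi(t)-\sum_{m\ge1}b_mt^m=\alpha-\frac1{(2\pi i)^n}\int_\delta\frac{t\phi\,\Omega}{1-t\phi}
\]
solves an inhomogeneous Picard-Fuchs equation, is holomorphic across $t=1/T$, and satisfies $\mathcal{N}(0)=\alpha$. It comes from a relative cycle with boundary in the fiber $\phi=0$. The arithmetic of $\alpha$ is governed by that fiber and by the way it meets the toric boundary, in agreement with the point of view of \cite{GKS}.

Theorem \ref{mainth} does not prove any new irrationality. That would require $\alpha a_m-b_m$ to be small compared with the reciprocal of the denominator of $b_m$, and we only show that it is small compared with $a_m$. Nor do we claim that our models are mirror to Fano manifolds. Their fibers are singular in general, and the Gamma conjecture \cite{GGI} suggests that the constants of Fano manifolds are polynomials in zeta values.

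Finally, we do not expect the factor $\pi$ in Theorem \ref{mainth}(c) to be removable. The weight zero part of $H^n(P\setminus Z,\partial\setminus Z)$ is a trivial motive, so under the period conjecture even $\sqrt2$ should not lie in $\cR$. It would be interesting to describe $\cR$ in purely motivic terms.

\end{document}
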